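\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ord}{\operatorname{ord}}

\title{On lacunary polynomials of extremal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blokhuis' bound for blocking sets in $\PG(2,p)$ rests on the fact that a nontrivial fully reducible polynomial $X^pg+h$ over $\F_p$ satisfies $\max(\deg g,\deg h)\ge\frac{p+1}{2}$. The polynomials attaining this bound are known for $p<41$. We show that the resulting list does not remain complete for larger primes: the icosahedron gives two new examples for $p=61$. For every prime $p\ge7$, we characterise the extremal polynomials whose multiple roots, with at most one exception, have the same multiplicity. We also prove that every other extremal polynomial has at least $\frac{p+23}{12}$ multiple roots.
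\end{abstract}

\section{Introduction}
A polynomial over the prime field $\F_p$ is \emph{fully reducible} if it is a product of linear factors over $\F_p$. R\'edei \cite{Redei} studied how long a gap such a polynomial can have among its coefficients. He proved that if $X^p+h$ is fully reducible, then it is $X^p-X$, or a $p$-th power, or $\deg h\ge\frac{p+1}{2}$. This gives the lower bound on the number of directions determined by $p$ points of the affine plane. Blokhuis \cite{B94} extended the result to polynomials $X^pg+h$ with $g$ and $h$ coprime: apart from the same trivial examples, $\max(\deg g,\deg h)\ge\frac{p+1}{2}$. He deduced that a blocking set of $\PG(2,p)$ containing no line has at least $\frac{3(p+1)}{2}$ points. Ball \cite{Ball} applied the method to multiple blocking sets and to arcs.

We are concerned with the case of equality. Throughout the paper $p\ge7$ is a prime and $r=\frac{p-1}{2}$. We call $f=X^pg+h\in\F_p[X]$ \emph{extremal} if it is fully reducible, $\gcd(g,h)=1$ and $\max(\deg g,\deg h)=r+1$. We count $\infty$ as a root of $f$ of multiplicity $r+1-\deg g$, so the roots form a multiset of size $p+r+1$ on the projective line. Two extremal polynomials are \emph{equivalent} if an element of $\PGL(2,p)$ maps one of these multisets to the other. Each point $P$ of a smallest nontrivial blocking set gives an extremal polynomial, whose roots of multiplicity $m$ correspond to the $(m+1)$-secants through $P$. This leads to the following problem, discussed by Blokhuis in \cite{ICM}.

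\begin{problem}\label{prob}
Determine the extremal polynomials over $\F_p$ up to equivalence.
\end{problem}

The case of constant $g$ goes back to R\'edei \cite{Redei}, and the corresponding point sets were described by Lov\'asz and Schrijver \cite{LS}. Recently Csajb\'ok \cite{Cs} and Sziklai \cite{Sz} treated further cases of equality in the direction problem. For arbitrary $g$, Blokhuis, Brouwer and Wilbrink \cite{BBW} determined the solutions for $p<41$, see also \cite{ICM}. These belong to five infinite families, apart from one example for $p=13$. We are not aware of any further example in the literature.

In four of the five families, and in the sporadic example, all multiple roots but at most one have the same multiplicity. Our main result solves Problem~\ref{prob} for polynomials with this property. The last two items are new, and they show that the known list is incomplete.

\begin{theorem}\label{thm:main}
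Let $p\ge7$ be a prime. Up to equivalence, the extremal polynomials over $\F_p$ whose multiple roots, with at most one exception, have the same multiplicity are the following.
\begin{enumerate}[label=(\roman*)]
\item\label{i1} $X^{r+1}(X^r-1)$,
\item\label{i2} $X(X^r-1)^2$,
\item\label{i3} $X(X^r-1)^3$,
\item\label{i4} $X(X^{r/2}-1)^5(X^{r/2}+1)$, if $p\equiv1\pmod4$,
\item\label{i5} $X(X^3-1)^4(X^3-5)$, if $p=13$,
\item\label{i6} $X^6A^6B$, if $p=61$,
\item\label{i7} $XAB^4$, if $p=61$.
\end{enumerate}
Here $A=X^{10}+11X^5-1$ and $B=X^{20}+16X^{15}+6X^{10}-16X^5+1$.
\end{theorem}

The fifth known family is
\begin{equation}\label{eq:fifth}
X^{r/2+1}(X^{r/2}-1)^3(X^{r/2}+1),\qquad p\equiv1\pmod 4.
\end{equation}
It has $\frac{p-1}{4}$ triple roots and two further multiple roots, so the theorem would be false if two exceptions were allowed. We do not solve Problem~\ref{prob} in full. For the remaining polynomials we prove the following restrictions, the second of which is sharp by \eqref{eq:fifth}.

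\begin{theorem}\label{thm:second}
Let $f$ be an extremal polynomial which is not equivalent to any of those in Theorem~\ref{thm:main}. Then
\begin{enumerate}[label=(\alph*)]
\item\label{ia} $f$ has at least $\frac{p+23}{12}$ distinct multiple roots,
\item\label{ib} for every $m\ge3$, at most $\frac{p-1}{4}$ roots of $f$ have multiplicity $m$.
\end{enumerate}
\end{theorem}

We now describe the proof and the structure of the paper. Section~2 derives a differential equation from the equality in Blokhuis' argument, and recalls a rigidity property of rational functions with three branch points. Both theorems are proved in Section~3. There we attach to $f$ two rational functions $K$ and $J$, which vanish to order four at infinity and have poles only at the multiple roots. At a root of multiplicity $m\ge3$ their principal parts are proportional, with a ratio depending only on $m$. When only one multiplicity occurs, $K$ and $J$ are therefore proportional. The resulting equation can be integrated, and it shows that the roots of $f$ form fibres of a rational function with three branch points. Section~4 verifies the examples, and Section~5 states two open problems.

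\section{Basic facts and notation}
We write $y=X^p-X$, so $y'=-1$. For $a\in\F_p$ we expand rational functions in powers of $\xi=X-a$, and we note that $y=-\xi+\xi^p$. The notation $O(X^{-k})$ refers to the expansion at infinity.

Let $d=\max(\deg g,\deg h)$. We identify $X^pg+h$ with the binary form $X^pG+Y^pH$, where $G$ and $H$ are the homogenisations of $g$ and $h$ of degree $d$. A linear substitution over $\F_p$ acts on $(X^p,Y^p)$ in the same way as on $(X,Y)$. Hence it preserves the shape of this form and the coprimality of $G$ and $H$, and we may change coordinates by any element of $\PGL(2,p)$.

The next lemma is the argument of R\'edei and Blokhuis \cite{Redei,B94}. We include the proof since we need the case of equality.

\begin{lemma}\label{lem:basic}
Let $f=X^pg+h$ be fully reducible, where $g\neq0$, $\gcd(g,h)=1$ and $d=\max(\deg g,\deg h)\le r+1$. Assume that $f$ is not a constant multiple of $y$ or of some $(X-a)^p$. Then $d=r+1$, and after a change of coordinates $\infty$ is not a root of $f$. In such coordinates the following hold.
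\begin{enumerate}[label=(\arabic*)]
\item The polynomial $s=Xg+h$ has degree $r+2$, its roots are simple, and they are exactly the roots of $f$.
\item The polynomial $W=f/s$ is monic of degree $2r$, and $h'g-hg'=cW$ for some $c\in\F_p^*$.
\item Every root of $f$ has multiplicity at most $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two excluded cases are $Xg+h=0$ and $d=0$. The form $XG+YH$ is thus nonzero, has degree $d+1<p+1$, and agrees with $X^pG+Y^pH$ on $\F_p^2$. So some point of the projective line is not a root of $f$, and we move it to $\infty$. Now $\deg g=d$ and $\deg s=d+1$.

Put $W_0=f'g-fg'=h'g-hg'$. Its degree is at most $2d-2$. It is nonzero, since otherwise coprimality gives $g'=h'=0$, contrary to $1\le d<p$. A root of $f$ of multiplicity $m$ is a root of $s$, and a root of $W_0$ of multiplicity at least $m-1$. Hence $f\mid sW_0$, and $p+d\le3d-1$. This forces $d=r+1$ and equality in all the estimates. Since $f$ and $s$ have the same leading coefficient, (1) and (2) follow.

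For (3), write $f=(X-a)^pg+(ag+h)$, and note that $ag+h$ is a nonzero polynomial of degree at most $r+1<p$.
\end{proof}

From now on $f$ is extremal and, unless stated otherwise, $\infty$ is not a root. We put
\[
t=\frac ys,\qquad M=ct^2,\qquad L=\frac{W'}{W}.
\]
The polynomial $t$ has degree $r-1$. Its roots and $\infty$ are the $r$ points of $\PG(1,p)$ at which $f$ does not vanish, and we call them the \emph{non-roots}. For a root of multiplicity $m$ we always write $e=m-1$, which is its multiplicity in $W$. The numbers $e$ are at most $r$ and their sum is $2r$.

\begin{lemma}\label{lem:ode}
We have $W=1+tg$ and
\begin{equation}\label{eq:ode}
M=1-W-yL.
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $f=yg+s$. Substituting $h=s-Xg$ in Lemma~\ref{lem:basic}(2) gives $s'g-sg'=cW+g^2$. Differentiating $st=y$ gives $st'=-1-s't$. Therefore
\begin{align*}
yW'&=st(t'g+tg')=-tg-t^2(s'g-sg')\\
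&=-(W-1)-(W-1)^2-MW=W(1-W-M).\qedhere
\end{align*}
\end{proof}

\subsection{Rational functions with three uniform fibres}
Let $\varphi\in\Fb(X)$ have degree $N<p$. We say that three distinct fibres of $\varphi$ form a \emph{triple of type $(k_1,k_2,k_3)$} if they contain $N+2$ points altogether, and $\varphi$ has ramification index $k_i$ at every point of the $i$-th fibre. The following fact is classical; over the complex numbers it is found in Klein's book \cite{Klein}.

\begin{lemma}\label{lem:klein}
Up to order, the type of a triple is $(1,N,N)$, $(2,2,N/2)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In the last three cases $N=12$, $24$ and $60$, respectively. Any two triples of the same type are mapped to each other, fibre by fibre, by an element of $\PGL(2,\Fb)$.
\end{lemma}

\begin{proof}
Each $k_i$ divides $N$, and $\frac1{k_1}+\frac1{k_2}+\frac1{k_3}=1+\frac2N$. This gives the list and shows that the type determines $N$.

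Suppose that $\varphi$ and $\psi$ have triples of the same type. We may assume that in both cases the fibres lie over $0,1,\infty$, in this order. As $N<p$, both functions are separable and tamely ramified. The three fibres contribute $3N-(N+2)=2N-2$ to the Hurwitz formula, so there is no other ramification. Choose $x_1,x_2$ in an algebraic closure of $\Fb(\tau)$ with $\varphi(x_1)=\psi(x_2)=\tau$. By Abhyankar's lemma \cite[Theorem 3.9.1]{St}, a ramification index in the compositum of two tame extensions is the least common multiple of the indices in the two extensions. So $\Fb(x_1,x_2)$ is unramified over both $\Fb(x_1)$ and $\Fb(x_2)$. By the Hurwitz formula, an unramified extension of a rational function field over $\Fb$ has degree one. Hence $x_2=\mu(x_1)$ with $\mu\in\PGL(2,\Fb)$, and $\varphi=\psi\circ\mu$.
\end{proof}

In our applications $\mu$ maps at least three points of $\PG(1,p)$ into $\PG(1,p)$, and so it belongs to $\PGL(2,p)$.

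\section{Proof of the main results}
We work with the following rational functions:
\[
K=L^2-L',\qquad S=\frac{s'}{s}+\frac L2,\qquad J=S'+S^2,\qquad u=\frac WM,\qquad v=-\frac{y^2K}{M^2}.
\]
Formally, $K$ and $J$ are the quotients $\sigma''/\sigma$ for $\sigma=1/W$ and $\sigma=s\sqrt W$.

\subsection{Identities for the auxiliary functions}

\begin{lemma}\label{lem:id}
The function $K$ is nonzero, and
\begin{gather}
yu'=uMv,\qquad S=-\frac1y-\frac{yK}{2M},\label{eq:u}\\
\frac{4J}{K}=v+2u+2-\frac{2uv'}{u'}.\label{eq:JK}
\end{gather}
\end{lemma}

\begin{proof}
At a multiple root, $K$ has a double pole with leading coefficient $e(e+1)\ne0$. Let $V=1/W$, so that $V''=KV$. Equation \eqref{eq:ode} reads $1/u=V+yV'-1$. Differentiating, we get $-u'/u^2=yKV$, that is, $u'/u=-yK/M$. This is the first identity, and it shows that $u'\neq0$. The second follows from $u'/u=L-2t'/t$ and $s'/s+t'/t=-1/y$.

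Put $\nu=yS=\frac12Mv-1$. Then $y^2J=y\nu'+\nu+\nu^2$. Moreover
\begin{equation}\label{eq:M}
\frac{yM'}{M}=yL-\frac{yu'}{u}=1-W-M-Mv.
\end{equation}
Substituting this, we obtain
\[
y^2J=\frac{Myv'}{2}-\frac{M^2v}{4}(v+2u+2).
\]
Finally we use $yv'=uMv\cdot v'/u'$ and divide by $y^2K=-M^2v$.
\end{proof}

\begin{lemma}\label{lem:poles}
Both $K$ and $J$ are $O(X^{-4})$. The poles of $u$ and $v$ lie among the $r$ non-roots. At each non-root, $u$ has a double pole, $v$ has a pole of order at most two, and $v-2u$ has a pole of order at most one.
\end{lemma}

\begin{proof}
If $R=X^{-1}+O(X^{-2})$, then $R'+R^2=O(X^{-4})$. This applies to $R=-L$ and to $R=S$, because $-2r=(r+2)+r=1$ in $\F_p$.

The statement about $u$ follows from $W=1+tg$ and $\deg W-\deg M=2$. We have $v=-s^2K/(cM)$, where $s^2K$ is a polynomial of degree at most $2r$, and this gives the statement about $v$. Since $yM'/M=2st'$, equation \eqref{eq:M} yields
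\[
M(v-2u+1)=1-3W-2st'.
\]
At a root of $t$ we have $W=1$ and $st'=-1$, so the right-hand side is divisible by $t$. Its coefficient of $X^{2r}$ is $-3-2(r-1)=0$, so its degree is at most $2r-1$.
\end{proof}

\subsection{Expansions at the roots}
For $2\le m\le r+1$ let $b_m=\frac{m+1}{4m}$. These are distinct nonzero elements of $\F_p$.

\begin{lemma}\label{lem:mult}
Let $a$ be a root of multiplicity $m\ge2$. Then $u(a)=0$, $v(a)=-e/m$, and
\[
K=em\,\xi^{-2}+O(\xi^{-1}),\qquad J=b_m\,em\,\xi^{-2}+O(\xi^{-1}).
\]
If $m\ge3$, then $J-b_mK$ has no pole at $a$, and $v-2u+e/m=O(\xi^2)$. If $m=2$, then $v+u+\frac12=O(\xi^2)$.
\end{lemma}

\begin{proof}
Write $L=e\xi^{-1}+U+O(\xi)$. By the definition of $K$ and by \eqref{eq:ode},
\[
\xi^2K=e(m+2U\xi)+O(\xi^2),\qquad M=m+U\xi-W+O(\xi^2).
\]
Suppose that $m\ge3$. Then $W$ and $u$ are $O(\xi^2)$, and hence $v=-e/m+O(\xi^2)$. By \eqref{eq:u},
\[
S=\frac{e+2}{2\xi}+\frac{eU}{2m}+O(\xi),\qquad\text{so}\qquad
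J=\frac{e(e+2)}{4\xi^2}+\frac{e(e+2)U}{2m\xi}+O(1)=b_mK+O(1).
\]
If $m=2$, then the leading terms are computed in the same way. Writing $W=\omega\xi+O(\xi^2)$, we find $u=\frac12\omega\xi+O(\xi^2)$ and $v=-\frac12(1+\omega\xi)+O(\xi^2)$.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $a$ be a simple root. Then $K$ and $J$ have no pole at $a$, $v=O(\xi^2)$, and $M(a)(1+u(a))=1$. Moreover, the function
\[
E=3KJ'-4K'J+4LKJ
\]
vanishes at $a$.
\end{lemma}

\begin{proof}
Both $W(a)$ and $M(a)$ are nonzero. So $L$, $K$ and $\kappa=K/(2M)$ have no pole at $a$, and $v=O(\xi^2)$. Equation \eqref{eq:ode} and its derivative give $M(a)=1-W(a)$ and $M'(a)=L(a)M(a)$. The first of these says that $M(a)(1+u(a))=1$.

By \eqref{eq:u} we have $S=\xi^{-1}+\xi\kappa+O(\xi^{p-2})$, and so $J=3\kappa+\xi\kappa'+O(\xi^2)$. Thus at the point $a$,
\[
J=3\kappa,\qquad J'=4\kappa',\qquad K=2M\kappa,\qquad K'-LK=2M\kappa'.
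\]
It follows that $E(a)=0$.
\end{proof}

\subsection{Constraints on the multiplicities}
We call $f$ \emph{uniform} if all of its multiple roots have the same multiplicity $m$, and $m\ge3$.

\begin{proposition}\label{prop:reduce}
Each of the following conditions implies that $f$ is uniform.
\begin{enumerate}[label=(\arabic*)]
\item For some $m\ge3$, all multiple roots but at most one have multiplicity $m$.
\item For some $m\ge3$, more than $\frac{p-1}{4}$ roots have multiplicity $m$.
\item The number of distinct multiple roots is less than $\frac{p+23}{12}$.
\end{enumerate}
If $f$ is uniform with multiplicity $m$, then $J=b_mK$.
\end{proposition}

\begin{proof}
(1) By their definitions, $K$ and $J$ can have finite poles only at the roots of $f$. By Lemmas~\ref{lem:mult} and \ref{lem:simple}, $J-b_mK$ has at most one finite pole, of order at most two. Since it is $O(X^{-4})$, it is zero. Comparing leading coefficients at a root of multiplicity $m_0\geq2$, we get $b_{m_0}=b_m$, and so $m_0=m$. This also proves the last assertion.

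(2) By Lemma~\ref{lem:poles}, the function $v-2u+e/m$ has at most $r$ poles, counted with multiplicity. By Lemma~\ref{lem:mult} it has more than $r$ zeros, so it vanishes identically. Its value at a root of multiplicity $m_0\ge2$ is $1/m_0-1/m$, and again $m_0=m$.

(3) Let $n$ be the number of distinct multiple roots. If $n\le2$, then $n=2$ and both multiplicities are $r+1$, so $f$ is uniform. Suppose that $n\ge3$. The finite poles of $E$ lie among the multiple roots, where
\[
E=2(2e+1)\,b_m\,e^2m^2\,\xi^{-5}+O(\xi^{-4}).
\]
Some multiple root has $e<r$, and hence $E\ne0$. If $K=\alpha X^{-4}+O(X^{-5})$ and $J=\beta X^{-4}+O(X^{-5})$, then the coefficient of $X^{-9}$ in $E$ is $(-12+16-4)\alpha\beta=0$. Thus $E=O(X^{-10})$, and $E$ has at most $5n-10$ finite zeros. It vanishes at the $r+2-n$ simple roots, so $6n\ge r+12$. This means $n\ge\frac{p+23}{12}$, a contradiction.
\end{proof}

Double roots need a separate argument.

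\begin{lemma}\label{lem:double}
If all multiple roots of $f$ but at most one are double roots, then $f$ is equivalent to $X(X^r-1)^2$.
\end{lemma}

\begin{proof}
There are $r+2<2r$ distinct roots, so an exceptional root exists. Let its multiplicity be $m_0=e_0+1\ge3$. Then there are $2r-e_0\ge r$ double roots. The function $v+u+\frac12$ has at most $2r$ poles, counted with multiplicity, and it vanishes to order at least two at every double root. It is nonzero, as its value at the exceptional root is $1/m_0-1/2$. So there are exactly $r$ double roots, $m_0=r+1$, and there is one simple root.

Move the exceptional root to $\infty$ and the simple root to $0$. Then $g$ is constant, and after scaling $f=X^p+h=XF^2$ with $F$ monic of degree $r$. As $(F-X^r)(F+X^r)=h/X$ has degree at most $r$, the difference $F-X^r$ is constant. The roots of $F$ lie in $\F_p^*$, so $F=X^r\pm1$. The two signs give equivalent polynomials.
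\end{proof}

\subsection{Uniqueness in the uniform case}
In this subsection $f$ is uniform with multiplicity $m=e+1$. First we integrate the equation $J=b_mK$.

\begin{lemma}\label{lem:int}
Let $z=v-2u+e/m$. Then $z^2=\gamma u$ for some constant $\gamma$.
\end{lemma}

\begin{proof}
Since $2-4b_m=e/m$, equation \eqref{eq:JK} becomes $2uv'/u'=v+2u+e/m$. Equivalently, $2uz'=zu'$. So the derivative of $z^2/u$ is zero, and the order of each of its poles is divisible by $p$. On the other hand, its poles lie among the non-roots and the multiple roots, where their orders are at most $2$ and $e$, respectively. Hence it has no poles.
\end{proof}

\begin{lemma}\label{lem:triple}
One of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item\label{cA} The multiple roots, the simple roots and the non-roots form a triple of type $(e,k,2)$ for a function of degree $2r$, where $k\ge2$.
\item\label{cB} The number $e$ is even, and the multiple roots together with two sets partitioning the simple roots form a triple of type $(e/2,k_1,k_2)$ for a function of degree $r$, where $k_1,k_2\ge2$.
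\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma=0$, put $\varphi=u$ and $P(T)=2T-e/m$, so that $v=P(\varphi)$. If $\gamma\ne0$, choose $\sqrt\gamma\in\Fb$ and put
\[
\varphi=\frac{z}{\sqrt\gamma},\qquad P(T)=T^2+\frac{\sqrt\gamma}{2}\,T-\frac{e}{2m},
\]
so that $u=\varphi^2$ and $v=2P(\varphi)$. In both cases the poles of $\varphi$ are the non-roots and its zeros are the multiple roots. In the first case $\deg\varphi=2r$, the poles are double and the zeros have order $e$. In the second case $\deg\varphi=r$ and the zeros have order $e/2$. In both cases $P(0)\ne0$, and \eqref{eq:u} gives
\begin{equation}\label{eq:phi}
y\varphi'=M\varphi P(\varphi).
\end{equation}

Let $\alpha$ be a root of $P$ of multiplicity $j$, and let $a\in\Fb$ be a zero of $\varphi-\alpha$ of order $k$. Then $k<p$, and $M(a)\ne0$ since $a$ is not a pole of $\varphi$. Comparing orders in \eqref{eq:phi}, we get $\ord_ay+k-1=jk$. As $\ord_ay\le1$, it follows that $j=1$ and $a\in\F_p$. The point $a$ is neither a zero nor a pole of $\varphi$, so it is a simple root of $f$. Now we compare leading coefficients in \eqref{eq:phi} and use Lemma~\ref{lem:simple}:
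\[
-k=M(a)\,\alpha P'(\alpha)=\frac{\alpha P'(\alpha)}{1+u(a)}.
\]
Here $u(a)$ is $\alpha$ in the first case and $\alpha^2$ in the second. Thus the integer $k$ is the same at all points of the fibre over $\alpha$.

Conversely, $v$ vanishes to order at least two at every simple root. So the simple roots are exactly the points of the fibres over the roots of $P$, and the ramification indices there are at least two. Since $f$ has $r+2$ distinct roots and $r$ non-roots, we obtain \ref{cA} if $\gamma=0$ and \ref{cB} otherwise.
\end{proof}

\begin{proposition}\label{prop:uniform}
Every uniform extremal polynomial is equivalent to one of the polynomials listed in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:klein}. In case \ref{cA}, either $(e,k)$ is $(r,2)$ or $(2,r)$, or $p-1\in\{12,24,60\}$. As $25$ is not a prime, the latter possibility leaves
\begin{equation}\label{eq:spor}
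(p,e,k)=(13,3,3),\quad(61,5,3),\quad(61,3,5).
\end{equation}
In case \ref{cB}, the values $r=12,24,60$ do not occur, because $25$, $49$ and $121$ are not primes. So either $e=2$ and the type is $(1,r,r)$, or the type is a permutation of $(2,2,r/2)$, in which case $e=4$ or $e=r$. We treat these possibilities one by one.

\textbf{Case I}: $e=r$. Here $W=(X-a)^r(X-b)^r$ with $a\ne b$, and $W=1$ at the roots of $t$. The map $x\mapsto\frac{x-a}{x-b}$ therefore sends the $r$ non-roots onto the nonzero squares, and the simple roots onto the non-squares. Multiplying by a non-square, we obtain \ref{i1}.

\textbf{Case II}: $e=2$. The type is $(2,r,2)$ or $(1,r,r)$. The first is the type of the fibres of $(X^r-1)^2/(X^r+1)^2$ over $0,1,\infty$. The second is the type of the fibres of $X^r$ over $1,0,\infty$. In both cases Lemma~\ref{lem:klein} gives an element of $\PGL(2,p)$ which maps the multiple roots onto the roots of $X^r-1$, and the simple roots onto $\{0,\infty\}$. We obtain \ref{i3}.

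\textbf{Case III}: $e=4$. We are in case \ref{cB}, $r$ is even, and we may assume that the type is $(2,2,r/2)$. This is the type of the fibres of $X^{r/2}+X^{-r/2}$ over $2,-2,\infty$. We obtain \ref{i4}.

\textbf{Case IV}: the parameters are as in \eqref{eq:spor}. Since $e$ is odd, every uniform extremal polynomial with the given $p$ and $e$ falls under \ref{cA}, with the same type. Any two of them are equivalent by Lemma~\ref{lem:klein}. We show in Section~4 that \ref{i5}, \ref{i6} and \ref{i7} are uniform extremal polynomials with these parameters.
\end{proof}

Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:reduce}(1), Lemma~\ref{lem:double}, Proposition~\ref{prop:uniform} and the verification in the next section. Theorem~\ref{thm:second} follows from Proposition~\ref{prop:uniform} and parts (2) and (3) of Proposition~\ref{prop:reduce}.

\section{The icosahedral construction}
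We first record a criterion which makes it unnecessary to check coprimality.

\begin{cor}\label{cor:crit}
Let $f=X^pg+h$ be fully reducible, with $g\neq0$ and $\deg g,\deg h\le r+1$. If $f$ has fewer than $p$ distinct roots in $\F_p$, each of multiplicity less than $p$, then $f$ is extremal.
\end{cor}

\begin{proof}
Lemma~\ref{lem:basic} applies to $f/\gcd(g,h)$, and shows that the maximum of the two degrees is still $r+1$ after the division.
\end{proof}

For the previously known examples it is now enough to list $g$ and $h$.
\[
\begin{array}{c|l|l}
 & g & h\\ \hline
\text{\ref{i1}} & 1 & -X^{r+1}\\
\text{\ref{i2}} & 1 & -2X^{r+1}+X\\
\text{\ref{i3}} & X^r-3 & 3X^{r+1}-X\\
\text{\ref{i4}} & X^r-4X^{r/2}+5 & -5X^{r+1}+4X^{r/2+1}-X\\
\text{\ref{i5}} & X^3+4 & 5X^7-5X^4-5X\\
\text{\eqref{eq:fifth}} & X^{r/2}-2 & 2X^{r+1}-X^{r/2+1}
\end{array}
\]
In \ref{i5} we use that $5$ is a cube modulo $13$. This polynomial has four roots of multiplicity $4$, one of which is $\infty$.

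Now let $p=61$. Klein's three invariants of the icosahedral group \cite{Klein} have degrees $12$, $20$ and $30$. They vanish at the vertices, the face centres and the edge midpoints of the icosahedron, respectively. Put $Z=X^5$. Up to sign, the invariants reduce modulo $61$ to $XA$, $B$ and $C$, where
\begin{align*}
A&=Z^2+11Z-1,\\
B&=Z^4+16Z^3+6Z^2-16Z+1,\\
C&=Z^6+34Z^5-Z^4-Z^2-34Z+1.
\end{align*}
Over $\F_{61}$ we have $ABC=Z^{12}-1$, that is, $XABC=X^{61}-X$. So these polynomials are fully reducible, squarefree and pairwise coprime. Multiplying out, we find
\begin{align*}
X^6A^6B={}&X^{61}(Z^5+21Z^4+4Z^3-18Z^2-9Z-11)\\
&+X^6(11Z^5-9Z^4+18Z^3+4Z^2-21Z+1),\\[2mm]
XAB^4={}&X^{61}(Z^6+14Z^5+6Z^4-19Z^3-7Z^2+24Z-23)\\
&+X(23Z^6+24Z^5+7Z^4-19Z^3-6Z^2+14Z-1).
\end{align*}
In both cases $\deg h=31$, while $\deg g$ is $25$ in the first case and $30$ in the second. Both polynomials are extremal by Corollary~\ref{cor:crit}. Including the root at $\infty$, the first has $12$ roots of multiplicity $6$ and $20$ simple roots. The second has $20$ roots of multiplicity $4$ and $12$ simple roots. For $p=61$, the only multiplicities occurring in the five infinite families are $1,2,3,5,16$ and $31$, so the two polynomials belong to none of them. This completes the proof of Theorem~\ref{thm:main}.

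\section{Concluding remarks and open problems}
The polynomials \eqref{eq:fifth} are the only extremal polynomials we know that are not covered by Theorem~\ref{thm:main}. This suggests the following sharper form of Problem~\ref{prob}.

\begin{problem}
Is every extremal polynomial equivalent to \eqref{eq:fifth} or to one of the polynomials in Theorem~\ref{thm:main}?
\end{problem}

By Theorem~\ref{thm:second}, the multiple roots of any further example have average multiplicity less than $13$, and at least two different multiplicities occur among them. In that situation $J/K$ is not constant, and we cannot integrate \eqref{eq:JK}.

The cases discarded in the proof of Proposition~\ref{prop:uniform} correspond to the numbers $25$, $49$ and $121$, all of which are prime powers. Our argument uses the primality of $p$ at several points, for instance to exclude wild ramification.

\begin{problem}
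Let $q$ be an odd prime power. Determine the fully reducible polynomials $X^qg+h$ over $\F_q$, with $\gcd(g,h)=1$ and $\max(\deg g,\deg h)=\frac{q+1}{2}$, whose multiple roots all have the same multiplicity.
\end{problem}

\end{document}
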